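\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\begin{document}

\title{A direct proof of $\ell$-independence for specialization of monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an abelian scheme over a variety whose ground field is finitely generated over $\Q$. Hui showed that the closed points at which the Lie algebra of the $l$-adic Galois image drops are the same for all primes $l$. We give a direct proof, which applies Faltings' theorem to one closed fibre at one prime and otherwise uses only classical facts. It needs neither the algebraicity of $l$-adic Lie algebras nor Zarhin's theorem on subalgebras of equal rank. The main device is an equivariant projection of a matrix algebra onto a Lie algebra.
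\end{abstract}

\maketitle

\textbf{\S0. Introduction}

Fix a finitely generated extension $k$ of $\Q$, a geometrically connected $k$-variety $X$ with generic point $\eta$ and function field $K$, and an abelian scheme $E\to X$ of relative dimension $n$. Write $\Gamma_L$ for the absolute Galois group of a field $L$. For a prime $l$ and a closed point $x$, let $\g_l$ and $(\g_l)_x$ be the Lie algebras of the images of $\Gamma_K$ in $\GL(T_l(E_\eta))$ and of $\Gamma_{\mathbf{k}(x)}$ in $\GL(T_l(E_x))$.

When $X$ is normal, $\Gamma_K$ acts through its quotient $\pi_1(X)$. Call this representation $\rho_l$. Its restriction along $x:\Gamma_{\mathbf{k}(x)}\to\pi_1(X)$ is the representation on $T_l(E_x)$, so $(\g_l)_x\subset\g_l$. For general $X$ one gets this inclusion by lifting $x$ to the normalization, which changes neither Lie algebra. The exceptional set is
\[
X_{\rho_{E,l}}:=\{x\in X \text{ closed}\mid (\g_l)_x\neq\g_l\}.
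\]

Hui [9, Thm.~1.4] proved that this set does not depend on $l$, which settled a conjecture of Cadoret and Tamagawa [5]. (See [4] for motivic families and [1] for positive characteristic.) His proof quotes four results:
\begin{itemize}
\item the algebraicity of $\g_l$ and $(\g_l)_x$, which goes back to Bogomolov [2] and rests on Hodge--Tate theory;
\item Serre's theorem [13] that their ranks are independent of $l$;
\item Zarhin's theorem on reductive Lie algebras with equal ranks and equal centralizers (see [9, Thm.~1.3]);
\item Faltings' theorem, for both $E_\eta$ and $E_x$ and at both of the primes being compared.
\end{itemize}

We reprove Hui's result (Theorem 1.4) without quoting the first three, and with Faltings' theorem for $E_x$ at one prime only. Of the rank theorem we keep just Serre's idea of measuring a torus by its characteristic polynomials. A linear projection replaces Zarhin's theorem, and no root systems appear. Algebraicity is neither used nor proved: it suffices that certain determinants take finitely many values on the topological monodromy group.

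\bigskip
\textbf{\S1. $l$-independence of the exceptional set}

We start with the arithmetic input. For a square matrix $g$, let $\chi(g)$ be the vector of non-leading coefficients of its characteristic polynomial. In the next two statements, $A$ is an abelian variety of dimension $n$ over a finitely generated extension $L$ of $\Q$, and $\rho_l$ is the action of $\Gamma_L$ on $V_l(A)=T_l(A)\otimes\Q_l$.

\textbf{Theorem 1.1.} (Faltings [7, Chap.~VI]) The representation $\rho_l$ is semisimple, and its commutant in $\End(V_l(A))$ is $\End_L(A)\otimes\Q_l$.

\textbf{Theorem 1.2.} (Weil, Chebotarev) Given primes $l$ and $l'$, there is a set $P\subset\Z^{2n}$ whose $p$-adic closure is $\chi(\rho_p(\Gamma_L))$ both for $p=l$ and for $p=l'$.

Indeed, extend $A$ to an abelian scheme over a normal integral scheme $Y$ of finite type over $\Z[1/ll']$ with function field $L$. The Frobenius classes of the closed points are dense in $\pi_1(Y)$ [12, Thm.~7]. Their characteristic polynomials have integer coefficients and are the same for $l$ and $l'$ [11, \S19]. These polynomials form $P$.

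We write $\overline{S}$ for the Zariski closure over $\CC$ of a set $S$. If $S\subset\Q^N$, then $\overline S$ is cut out by polynomials with rational coefficients. Therefore
\begin{equation}
\text{the $p$-adic closure of $S$ lies in $\overline S$, for every embedding $\Q_p\subset\CC$.}\tag{1.1}
\end{equation}

The following lemma uses three basic facts about a maximal torus $T$ of a connected reductive group [3, \S\S11, 13]. Every semisimple element is conjugate into $T$, the union of the conjugates of $T$ is dense, and the $T$-invariants of the Lie algebra are $\Lie T$. The projection in the proof is a variant of the generalized Cayley map studied by Kostant and Michor, who note that this map sends $T$ into $\Lie T$ [10, Prop.~2.4].

\textbf{Lemma 1.3.} Let $H\subset G\subset\GL(V)$ be complex algebraic groups, with $H$ connected and reductive. Suppose that
\begin{enumerate}
\item[(a)] $G$ lies in the linear span of $H$ in $\End(V)$;
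\item[(b)] $\chi(G)\subset\overline{\chi(H)}$.
\end{enumerate}
Then $\Lie G=\Lie H$.

\textbf{Proof.} By (a), $G^\circ$ and $H$ have the same invariant subspaces. So $G^\circ$ acts semisimply on $V$ and is reductive. Choose maximal tori $T\subset T'$ of $H$ and $G^\circ$. Taking semisimple parts gives $\chi(H)=\chi(T)$. Since $\chi$ has finite fibres on diagonal matrices, (b) yields
\[
\dim T'=\dim\overline{\chi(T')}\le\dim\overline{\chi(T)}=\dim T.
\]
Thus $T'=T$.

Let $\pi:\End(V)\to\Lie G$ be a linear projection that commutes with conjugation by $H$. It exists because $H$ is reductive. Each $t\in T$ is fixed under conjugation by $T$, so
\[
\pi(t)\in(\Lie G)^T=\Lie T\subset\Lie H.
\]
By equivariance and density, $\pi$ maps all of $H$ into $\Lie H$. By linearity it maps the span of $H$ into $\Lie H$. This span contains $G$, and therefore $\Lie G$. Hence $\Lie G=\pi(\Lie G)\subset\Lie H$.~$\square$

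We turn to Hui's theorem.

\textbf{Theorem 1.4.} For any two primes $l$ and $l'$, we have $X_{\rho_{E,l}}=X_{\rho_{E,l'}}$.

\textbf{Proof.} Let $x$ be a closed point with $(\g_l)_x=\g_l$. By symmetry, it is enough to show that $(\g_{l'})_x=\g_{l'}$. As in \S0, we may take $X$ normal.

None of the Lie algebras changes when we pass to a connected finite \'etale cover of $X$ and a point above $x$. So we may enlarge $k$ until $x$ is rational and $\rho_{l'}(D)$ has connected Zariski closure, where $D:=x(\Gamma_k)$. By hypothesis, $\rho_l^{-1}(\rho_l(D))$ is an open subgroup of $\pi_1(X)$ containing $D$. Replace $X$ by the corresponding cover, to which $x$ lifts as a rational point with the same $D$. With $\Pi:=\pi_1(X)$ and $N:=\pi_1(X_{\bar k})$, we now have
\begin{equation}
\Pi=N\rtimes D,\qquad \rho_l(\Pi)=\rho_l(D).\tag{1.2}
\end{equation}

Embed $\bar k$, $\Q_l$ and $\Q_{l'}$ in $\CC$, and put
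\[
\Lambda:=H_1(E_x(\CC),\Z),\qquad V:=\Lambda\otimes\CC,\qquad R:=\End_k(E_x)\otimes\Q.
\]
Let $\Delta\subset\GL(\Lambda)$ be the image of the topological fundamental group $\pi_1(X(\CC),x)$. For every prime $p$ we have $T_p(E_x)=\Lambda\otimes\Z_p$, and $\rho_p(N)$ is the $p$-adic closure of $\Delta$, because $\pi_1(X(\CC),x)$ has dense image in $N$ [8, Exp.~XII]. In particular, $\Delta\subset\rho_l(D)$ by (1.2).

Let $H\subset G\subset\GL(V)$ be the Zariski closures of $\rho_{l'}(D)$ and $\rho_{l'}(\Pi)$. By Theorem 1.1 for $E_x$ and $l'$, the connected group $H$ is reductive and its commutant is $R\otimes\CC$.

\emph{Step 1: $\Lie G=\Lie H$.} We check the hypotheses of Lemma 1.3. Since $\Delta\subset\rho_l(D)$, the group $\Delta$ commutes with $R$. This is a statement about rational matrices, so it holds at $l'$ too. Thus $\rho_{l'}(N)$ commutes with $R$. So does $\rho_{l'}(D)$, and hence so does $G$. By the double commutant theorem, the commutant of $R\otimes\CC$ is the span of $H$. This proves (a).

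Let $P_\eta$ and $P_x$ be the sets given by Theorem 1.2 for $E_\eta$ and $E_x$. By (1.2) and (1.1),
\[
P_\eta\subset\chi(\rho_l(\Pi))=\chi(\rho_l(D))\subset\overline{P_x},
\qquad\text{so}\qquad
\chi(\rho_{l'}(\Pi))\subset\overline{P_\eta}\subset\overline{P_x}\subset\overline{\chi(H)}.
\]
This proves (b), and the lemma applies.

It remains to pass from the Zariski closures to the $l'$-adic groups. Let
\[
\h:=(\g_{l'})_x\otimes_{\Q_{l'}}\CC,\qquad \n:=\Lie(\rho_{l'}(N))\otimes_{\Q_{l'}}\CC.
\]
As $\Pi=N\rtimes D$, we have $\g_{l'}\otimes_{\Q_{l'}}\CC=\n+\h$. So we must show that $\n\subset\h$. The centre $F$ of $R$ is a product of number fields. It splits $V$ into $G$-stable eigenspaces $V_\sigma$, indexed by the ring homomorphisms $\sigma:F\to\CC$.

\emph{Step 2: $\n$ has trace zero on each $V_\sigma$.} We use an argument of Deligne [6, \S4.2]. Let $\delta\in\Delta$ and put $d_\sigma(\delta):=\det(\delta|V_\sigma)$. Let $\psi$ be the Riemann form on $\Lambda$ of a polarization of $E_x$ over $k$. Over $\Z_l$ it is the Weil pairing, which $\rho_l(D)$ preserves up to scalars. Since $\delta\in\rho_l(D)\cap\GL(\Lambda)$, it preserves $\psi$ up to sign.

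The complex structure $J$ of $\Lambda\otimes\mathbb{R}$ commutes with $F$, so its $\CC$-linear extension preserves $V_\sigma$. Positivity of $\psi$ gives $\psi(Jv,\bar v)\ne0$ for all nonzero $v\in V$, where $\bar v$ is the complex conjugate. Hence the sesquilinear form $\psi(u,\bar v)$ is nondegenerate on $V_\sigma$. As $\delta$ preserves this form up to sign, $|d_\sigma(\delta)|=1$.

Now $d_\sigma(\delta)$ is a product of eigenvalues of the integer matrix $\delta$, and $\tau(d_\sigma(\delta))=d_{\tau\sigma}(\delta)$ for all $\tau\in\mathrm{Aut}(\CC)$. So it is an algebraic integer in the number field $\sigma(F)$, and all its conjugates have absolute value $1$. There are only finitely many such integers. Thus the character $d_\sigma$ has finite image on $\Delta$, and hence on $\overline\Delta$. Its differential $\mathrm{tr}(\,\cdot\,|V_\sigma)$ therefore vanishes on $\Lie\overline\Delta$, which contains $\n$ by (1.1).

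\emph{Step 3: $\n\subset\h$.} Both $\n$ and $\h$ lie in $\Lie G=\Lie H$. Both are stable under conjugation by $\rho_{l'}(D)$, and hence by $H$. Write $\n=(\n\cap\h)\oplus\m$ with $\m$ stable under $H$. Then $\m$ and $\h$ are ideals of $\Lie H$ with zero intersection, so they commute.

Exponentiating, we see that $\m$ commutes with an open subgroup of $\rho_{l'}(D)$. Such a subgroup is Zariski dense in the connected group $H$, so $\m\subset R\otimes\CC$. But $\m\subset\Lie H$ also commutes with $R$, so $\m\subset F\otimes\CC$. Every element of $\m$ is therefore a scalar on each $V_\sigma$, and these scalars are zero by Step 2. Hence $\m=0$, and $(\g_{l'})_x=\g_{l'}$.~$\square$

The conjecture of Cadoret and Tamagawa follows as in [9].

\textbf{Corollary 1.5.} Suppose that $X$ is a smooth, separated, geometrically connected curve. The points $x\in X(k)$ for which $\rho_l(x(\Gamma_k))$ is not open in $\rho_l(\pi_1(X))$ form a finite set, and this set is the same for all $l$.

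\textbf{Proof.} The set in question is $X(k)\cap X_{\rho_{E,l}}$. It is finite for each $l$ by [5, Thm.~1.1], and it does not vary with $l$ by Theorem 1.4.~$\square$

For the universal family over a Siegel moduli space, Theorem 1.4 says that a fibre with Lie algebra $\mathfrak{gsp}_{2n}$ at one prime has Lie algebra $\mathfrak{gsp}_{2n}$ at every prime. In particular, all its rational Tate modules are absolutely irreducible. This is the kind of information that Theorem 1.1 supplies above.

\textbf{Question.} Can this special case be proved without Faltings' theorem?

\end{document}
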